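\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\n}{\nabla}
\newcommand{\sK}{\mathsf K}

\begin{document}

\title[Sharp ranges for degenerate critical equations]{Sharp ranges of compactness and existence for critical equations of Caffarelli--Kohn--Nirenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Caffarelli--Kohn--Nirenberg inequality, blow-up analysis, Leray--Schauder degree, non-existence}
\subjclass{35J70, 35B33, 35B45}

\begin{abstract}
We study critical equations of Caffarelli--Kohn--Nirenberg type with a variable coefficient. Felli and Schneider proved compactness and existence in a restricted range of parameters. We treat every exponent below the Sobolev exponent with every weight, and also the Sobolev exponent with an attractive Hardy potential. We prove a-priori estimates, compute the Leray--Schauder degree, and show by examples that our thresholds for existence and for compactness are optimal.
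\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and let $K$ be a positive bounded function. We look for solutions of
\begin{equation}\label{eq:v}
-\operatorname{div}(|x|^{-2\alpha}\n v)-\frac{\lambda}{|x|^{2(1+\alpha)}}\,v=K(x)\frac{v^{p-1}}{|x|^{\beta p}},\qquad v>0,\quad v\in\mathcal D^{1,2}_\alpha(\R^N),
\end{equation}
where $\mathcal D^{1,2}_\alpha(\R^N)$ is the completion of $C_0^\infty(\R^N)$ for the norm $\||x|^{-\alpha}\n v\|_{L^2}$, and
\[
\alpha<\tfrac{N-2}2,\quad \alpha\le\beta<\alpha+1,\quad \lambda<\big(\tfrac{N-2-2\alpha}2\big)^2,\quad p=\tfrac{2N}{N-2(1+\alpha-\beta)}.
\]
Thus $2<p\le2^*=\frac{2N}{N-2}$. Put
\[
\ka=\sqrt{\big(\tfrac{N-2-2\alpha}2\big)^2-\lambda},\qquad x=e^t\theta,\qquad v(x)=|x|^{-\frac{N-2-2\alpha}2}w(t,\theta).
\]
On the cylinder $\Cy=\R\times\mathbb S^{N-1}$, problem \eqref{eq:v} becomes
\begin{equation}\label{eq:w}
Lw:=-\Delta_\Cy w+\ka^2w=Kw^{p-1},\qquad w>0,\quad w\in H^1(\Cy).
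\end{equation}
So only $N$, $p$ and $\ka$ matter. We regard $K$ as a function on either space. The symbols $K(0)$, $\n K(0)$, $\Delta K(0)$, $D^2K(0)$ always refer to $x=0$. The reflection $t\mapsto-t$ replaces $K$ by $\tilde K(x)=K(x/|x|^2)$.

Felli and Schneider \cite{FS} assume that
\begin{equation}\label{eq:FS}
p<2^*,\qquad \tfrac2p<\ka<1,\qquad \ka\le\tfrac{N-2}2,
\end{equation}
and that $K,\tilde K\in C^2(\R^N)$ are positive, with zero gradient and non-zero Laplacian at the origin. They prove an a-priori estimate which, on the cylinder, reads
\begin{equation}\label{eq:bound}
C^{-1}\le e^{\ka|t|}w\le C,\qquad \|w\|_{H^1(\Cy)}\le C.
\end{equation}
If also $p>3$, which forces $N\le5$, they find a solution when $\Delta K(0)\Delta\tilde K(0)>0$. We know of no later work that removes these restrictions.

Throughout this paper we only assume that
\begin{equation}\label{eq:range}
2<p<2^*,\ \ \ka>0,\qquad\text{or}\qquad p=2^*,\ \ 0<\ka<\tfrac{N-2}2 .
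\end{equation}
The omitted parameters are of a different nature. For $p=2^*$ and $\ka=\frac{N-2}2$, \eqref{eq:w} is the Nirenberg problem. For $p=2^*$, $\ka>\frac{N-2}2$ and $N\ge5$, already $K\equiv1$ admits an unbounded sequence of non-radial solutions \cite{MW}.

For $K\equiv1$ the radial solutions are the translates of
\[
U(t)=\big(\tfrac{p\ka^2}2\big)^{\frac1{p-2}}\big(\cosh\tfrac{(p-2)\ka t}2\big)^{-\frac2{p-2}}.
\]
In the range \eqref{eq:range} there are no other solutions if
\[
\ka\le\ka_*:=2\sqrt{\tfrac{N-1}{p^2-4}},
\]
see \cite{DEL,CC,T}. For $\ka>\ka_*$ non-radial solutions exist \cite{FS1}. Note that $\ka_*>2/p$, that $\ka_*=\frac{N-2}2$ when $p=2^*$, and that $\ka_*\ge1$ when $N\ge4$.

The role of $\Delta K(0)$ will be played by
\[
\rho(K):=\begin{cases}\displaystyle\int_{\R^N}\frac{K(x)+K(-x)-2K(0)}{|x|^{N+p\ka}}\,dx&\text{if }p\ka<2,\\[10pt]
\Delta K(0)+\gamma\,\dfrac{|\n K(0)|^2}{K(0)}&\text{if }p\ka\ge2.\end{cases}
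\]
The integral is a positive multiple of $-(-\Delta)^{p\ka/2}K(0)$. The constant $\gamma$ is zero unless $2/p<\ka<\ka_*$. In that case
\[
\gamma=p\,\frac{\int_\R e^tU^{p-1}\psi}{\int_\R e^{2t}U^p}>0,\qquad -\psi''+\big(\ka^2+N-1-(p-1)U^{p-2}\big)\psi=e^tU^{p-1},
\]
with $\psi\in H^1(\R)$. Lemma \ref{l:spec} shows that $\psi$ is well defined.

\begin{definition}
We call $K$ admissible if $K,\tilde K\in C^2(\R^N)$ are positive, $\rho(K)\rho(\tilde K)\ne0$, and the following two conditions hold.
\begin{itemize}
\item[(K1)] If $\ka\ge\ka_*$, then $\n K(0)=\n\tilde K(0)=0$. If $\ka>\ka_*$, then in addition each of $D^2K(0)$, $D^2\tilde K(0)$ is semidefinite.
\item[(K2)] If $p=2^*$ and $N\ge5$, then at every critical point $x\neq0$ of $K$
\[
\frac{|x|^2\Delta K(x)}{K(x)}>-\Lambda_*,\qquad \Lambda_*:=\frac{8(N-1)}{(N-2)(N-4)}\Big(\frac{(N-2)^2}4-\ka^2\Big).
\]
\end{itemize}
\end{definition}

For $\ka<\ka_*$, and either $p<2^*$ or $N\le4$, a generic positive $K$ is therefore admissible. We set $\|K\|=\|K\|_{C^2(\overline B_2)}+\|\tilde K\|_{C^2(\overline B_2)}$ and
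\[
Q(K):=\frac{\rho(K)\rho(\tilde K)}{N^2(p+2)^2K(0)\tilde K(0)}.
\]

\begin{theorem}[Compactness]\label{t:comp}
Assume \eqref{eq:range}. Let $K$ be admissible and satisfy one of the following:
\begin{itemize}
\item[(i)] $\rho(K)>0$ and $\rho(\tilde K)>0$;
\item[(ii)] $\rho(K)\rho(\tilde K)<0$ and $\ka<2$;
\item[(iii)] $\rho(K)<0$, $\rho(\tilde K)<0$ and $\ka<2$; if $\ka=1$, also $\ka_*>1$ and $Q(K)\ne1$.
\end{itemize}
Then all solutions of \eqref{eq:w} satisfy \eqref{eq:bound} with the same $C$. The constant is uniform on $\|\cdot\|$-compact sets of such $K$. If $\n K(0)=\n\tilde K(0)=0$, and {\rm(i)} holds or $\ka<1$, it is also uniform for the coefficients $1+\e(K-1)$, $0<\e\le1$.
\end{theorem}

The total Leray--Schauder degree of the solutions is then defined. In Theorem \ref{t:deg} we show that it takes the following values.
\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
\rho(K),\ \rho(\tilde K)&\ka<1&\ka=1&1<\ka<2&\ka\ge2\\\hline
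\text{both positive}&-1&-1&-1&-1\\
\text{opposite signs}&0&0&0&\\
\text{both negative}&1&1\text{ if }Q<1,\ \ 0\text{ if }Q>1&0&
\end{array}
\end{equation}

\begin{theorem}[Existence]\label{t:ex}
Assume \eqref{eq:range} and let $K$ be admissible. Then \eqref{eq:v} has a solution in each of the following cases:
\begin{itemize}
\item[(a)] $\rho(K)>0$ and $\rho(\tilde K)>0$;
\item[(b)] $\rho(K)<0$, $\rho(\tilde K)<0$, and either $\ka<1$, or $\ka=1<\ka_*$ and $Q(K)<1$.
\end{itemize}
In case {\rm(a)} the semidefiniteness in {\rm(K1)} can be dropped.
\end{theorem}

With opposite signs there need not be a solution, since the Pohozaev identity rules out $K=2\pm\tanh t$. The next theorem shows that the thresholds $\ka=1$ and $\ka=2$ cannot be moved. All coefficients in it are smooth, radial and admissible, with $\tilde K=K$, $\n K(0)=0$ and $D^2K(0)$ negative definite.

\begin{theorem}[Sharpness]\label{t:sharp}
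Assume \eqref{eq:range}.
\begin{itemize}
\item[(a)] If $\ka\ge1$, there is such a $K$ for which \eqref{eq:v} has no solution, radial or not.
\item[(b)] If $\ka>2$, there is such a $K$ for which \eqref{eq:v} has solutions of arbitrarily large energy.
\item[(c)] If $\ka=2$, there is a compact family of such $K$ on which \eqref{eq:bound} does not hold uniformly.
\end{itemize}
\end{theorem}

In particular, \emph{the condition $\rho(K)\rho(\tilde K)>0$ guarantees a solution for every admissible $K$ if and only if $\ka<1$}. Of the restrictions on the parameters in \cite{FS}, only $\ka<1$ is thus needed for existence, and compactness survives beyond it.

The scheme of the proof, a-priori estimates followed by a homotopy to an almost constant coefficient, is that of \cite{FS}. It goes back to work of Schoen and of Li \cite{Li1,Li2} on prescribed scalar curvature, and the last step uses the Melnikov function of \cite{AB}. Our blow-up analysis rests on an ordinary differential equation for the spherical mean of $w$ and needs no classification of the limit profiles. For $p=2^*$ we adapt the Pohozaev arguments of Li and Zhu \cite{LZ} and of Druet \cite{D}. The quantity $Q$ is the counterpart of the two-point interaction matrix of \cite{Li2}.

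Analogous thresholds are known for radial curvature functions, in terms of their order of flatness. See Bianchi and Egnell \cite{BE} and Bianchi \cite{B} for non-existence, Chen and Lin \cite{CL} for unbounded energy, and Li, Nguyen and Wang \cite{LNW} for the axisymmetric $\sigma_k$ problem. Our examples are modelled on these. For $N=4$ and $p=2^*$, Smets \cite{S} solves \eqref{eq:v} under the different hypothesis $K(0)=\tilde K(0)$. Cheikh Ali and Mazumdar \cite{CM} prove compactness for the Hardy--Sobolev equation with $K\equiv1$ on closed manifolds.

\begin{remark}
We do not know whether {\rm(K1)} and {\rm(K2)} can be weakened in Theorem \ref{t:comp}. We also leave open compactness for opposite signs when $\ka\ge2$, for one fixed $K$ with negative signs when $\ka=2$, and for negative signs when $\ka=1\ge\ka_*$. The last case occurs only for $N=3$.
\end{remark}

Section 2 contains the Pohozaev identity. Section 3 excludes concentration at points of the cylinder. Section 4 treats concentration at its ends and proves Theorem \ref{t:comp}. The examples are built in Section 5. In Section 6 we compute the degree and prove Theorem \ref{t:ex}. Three auxiliary lemmas are in the Appendix.

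\section{A Pohozaev-type identity on the cylinder}

We give $\mathbb S^{N-1}$ total measure one and write $\overline f(t)$ for the spherical mean of $f$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. We pass to subsequences without comment.

Let $w$ solve \eqref{eq:w}, with $K$ and its first derivatives bounded on $\Cy$. By standard regularity theory $w\in C^2$, and $w,\n w\to0$ as $|t|\to\infty$. The mean $m=\overline w$ satisfies
\begin{equation}\label{eq:m}
m''=(\ka^2-q)m,\qquad q:=\overline{Kw^{p-1}}/m>0,\qquad |m'|\le\ka m .
\end{equation}
Indeed, $e^{\ka t}(\ka m-m')$ increases from $0$, and the other inequality follows by reflection. If $Kw^{p-2}\le C_0$, Harnack's inequality and gradient estimates give
\begin{equation}\label{eq:har}
w\asymp m,\qquad|\n w|\le Cm,
\end{equation}
with constants depending only on $C_0$, $N$ and an upper bound for $\ka$. These estimates are local in $t$. With Lemma \ref{l:ode} they show that each single solution satisfies \eqref{eq:bound} for some $C$.

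\begin{lemma}\label{l:poho}
Let $H(t)$ be the spherical mean of $\frac12(w_t^2-|\n_\theta w|^2-\ka^2w^2)+\frac1pKw^p$, and let $H(\infty)=0$. Then for $\tau\in(-\infty,\infty]$
\[
H(\tau)=\frac1p\int_{\{t<\tau\}}\partial_tK\;w^p .
\]
\end{lemma}
\begin{proof}
The equation gives $H'=\frac1p\overline{\partial_tK\,w^p}$, and $H\to0$ at both ends.
\end{proof}

\begin{lemma}\label{l:neck}
Let $w_n$ solve \eqref{eq:w} with $\ka_n\to\ka>0$, $K_n\le C$ and $w_n\le C$. If $m_n(t_n)\to0$, then $w_n(t_n+\cdot)/m_n(t_n)\to c_1e^{-\ka t}+c_2e^{\ka t}$ in $C^1_{\rm loc}$ for some constants $c_1,c_2$. If moreover $m_n'(t_n)=0$, the limit is $\cosh\ka t$ and
\[
H_n(t_n)=-\big(\tfrac{\ka^2}2+o(1)\big)m_n(t_n)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:m} and \eqref{eq:har} the quotients converge to some $h$ with $Lh=0$ and $0\le h\le Ce^{\ka|t|}$. The component of $h$ along a non-constant spherical harmonic is a combination of $e^{\pm\ka't}$ with $\ka'>\ka$, so it vanishes. The last two assertions follow.
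\end{proof}

\section{Local blow-up analysis}

\begin{proposition}\label{p:sup}
Assume \eqref{eq:range} and let $\ka_n\to\ka$. Let each $K_n\in C^2(\Cy)$ be positive and bounded, and let the first and second derivatives of $\log K_n$ be uniformly bounded and uniformly equicontinuous. If $p=2^*$ and $N\ge5$, assume also that, along any subsequence and for any $y_n\in\Cy$,
\begin{equation}\label{eq:sign}
\n\log K_n(y_n)\to0\quad\Longrightarrow\quad\liminf\frac{\Delta_\Cy K_n(y_n)}{K_n(y_n)}>-\Lambda_* .
\end{equation}
If $w_n$ solves \eqref{eq:w} with $\ka_n$ and $K_n$, then $K_nw_n^{p-2}\le C$.
\end{proposition}

\begin{proof}
Suppose that the maximum of $K_nw_n^{p-2}$, attained at $y_n$, tends to infinity. After a translation, a rotation and multiplication of $K_n$ and $w_n$ by constants, we may assume $y_n=(0,\theta_0)$ and $K_n(y_n)=1$. If $p<2^*$, rescaling at $y_n$ yields a bounded positive solution of $-\Delta u=u^{p-1}$ in $\R^N$. There is none \cite{GS}.

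Let $p=2^*$ and $\nu=\frac{N-2}2$. Let $u_n(x)$ and $\sK_n(x)$ be the values of $|z|^{-\nu}w_n$ and $K_n$ at the point $z=\theta_0+x$ of $\R^N$. Then $u_n$ is positive and superharmonic in $\R^N$, and
\[
-\Delta u_n=V_nu_n+\sK_nu_n^{p-1},\qquad V_n=(\nu^2-\ka_n^2)|\theta_0+x|^{-2}.
\]
Define $\mu_n\to0$ by $u_n(0)=\mu_n^{-\nu}$. On $\overline B_{1/2}$ we have $u_n\le C\mu_n^{-\nu}$, and $\sK_n\to\sK$ in $C^2$. By the classification of positive entire solutions \cite{CGS},
\[
\mu_n^\nu u_n(\mu_ny)\to\mathcal U(y)=\big(1+\tfrac{|y|^2}{N(N-2)}\big)^{-\nu}\quad\text{in }C^2_{\rm loc}(\R^N).
\]

\emph{Step 1: decay.} Fix $C_1>\sup|y|^\nu\mathcal U$ and a small $d_0\le\frac14$ such that $V_n+\frac12x\cdot\n V_n\ge0$ in $B_{d_0}$. Let $d_n$ be the largest $d\le d_0$ with $|x|^\nu u_n\le C_1$ in $B_d$. Then $d_n/\mu_n\to\infty$. The function $\omega_n(t,\theta)=e^{\nu t}u_n(e^t\theta)$ solves
\[
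-\Delta_\Cy\omega_n+\nu^2\omega_n=e^{2t}V_n\omega_n+\sK_n\omega_n^{p-1}.
\]
For $e^t\le d_n/2$ it satisfies \eqref{eq:har}. In this proof $m_n=\overline\omega_n$, so that $m_n''=(\nu^2-q_n)m_n$ with $0\le q_n\le C(e^{2t}+m_n^{p-2})$.

Fix a large $R$. Let $r_n$ be the largest $r\le d_n/2$ such that $m_n'\le0$ for $R\mu_n\le e^t\le r$. Then $r_n/\mu_n\to\infty$. For $d_0$ small and $R$ large, Lemma \ref{l:ode} applies on this interval and gives
\begin{equation}\label{eq:loc}
u_n\asymp\mu_n^\nu(\mu_n+|x|)^{2-N}\quad\text{in }B_{r_n}.
\end{equation}
We put $\delta_n=(\mu_n/r_n)^{N-2}\to0$.

\emph{Step 2: the regular part is positive.} Let $\overline u_n(r)$ be the mean of $u_n$ on $\partial B_r$, and let
\[
P_n(r)=\overline u_n+\frac{r\,\overline u_n'}{N-2}=\frac{(r^{N-2}\overline u_n)'}{(N-2)r^{N-3}} .
\]
Since $P_n'=r\,\overline{\Delta u_n}/(N-2)$, the function $P_n$ is non-increasing. It is non-negative, since otherwise $\overline u_n$ would become negative. We claim that
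\begin{equation}\label{eq:mass}
P_n(r_n)\ge c\,\mu_n^\nu r_n^{2-N}.
\end{equation}
If $r_n<d_n/2$, then $m_n'(\log r_n)=0$. So $P_n(r_n)=\frac12\overline u_n(r_n)$, and \eqref{eq:loc} gives the claim. If $r_n=d_n/2$, then
\[
P_n(r_n)\ge P_n(r_n)-P_n(2d_n)\ge c\,d_n^{2-N}\int_{\{d_n/2<|x|<2d_n\}}\big(V_nu_n+\sK_nu_n^{p-1}\big).
\]
When $d_n=d_0$, the first term in the integral contributes at least $c\mu_n^\nu$, because $V_n\ge c$ and $r^{N-2}\overline u_n$ is non-decreasing. When $d_n<d_0$, there is a point $x_n$ with $|x_n|=d_n$ and $u_n(x_n)=C_1d_n^{-\nu}$. The standard small-energy estimate then forces $\int_{B_{d_n/2}(x_n)}u_n^p\ge c$. As $u_n\le C\mu_n^{-\nu}$, the second term contributes at least $c\mu_n^\nu$. This proves \eqref{eq:mass}.

\emph{Step 3: Pohozaev identities.} Multiplying the equation by $\n u_n$ and integrating over $B_{r_n}$ gives
\[
\frac1p\int_{B_{r_n}}\n\sK_n\,u_n^p+\frac12\int_{B_{r_n}}\n V_n\,u_n^2=O(\delta_n/r_n).
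\]
By \eqref{eq:loc}, the integrals of $|x|u_n^p$ and $u_n^2$ over $B_{r_n}$ are $O(\mu_n)$, and that of $u_n^p$ is bounded below. Hence
\begin{equation}\label{eq:grad}
|\n\sK_n(0)|\le C(\mu_n+\delta_n/r_n).
\end{equation}
Let $\mathcal H_n(r)$ be the mean at $t=\log r$ of
\[
\tfrac12\big((\partial_t\omega_n)^2-|\n_\theta\omega_n|^2-\nu^2\omega_n^2+e^{2t}V_n\omega_n^2\big)+\tfrac1p\sK_n\omega_n^p .
\]
With $\varpi$ the area of the unit sphere, the computation of Lemma \ref{l:poho} gives
\[
\varpi\,\mathcal H_n(r)=\int_{B_r}\big(V_n+\tfrac12x\cdot\n V_n\big)u_n^2+\frac1p\int_{B_r}x\cdot\n\sK_n\,u_n^p .
\]
Take $r=\eta r_n$ with $\eta\in(0,1)$ fixed. Since $\mathcal U$ is radial, $\int_{B_r}x\,u_n^p=o(\mu_n)$. By \eqref{eq:grad}, the term containing $\n\sK_n(0)$ in the Taylor expansion of the last integral is therefore $o(\mu_n^2+\delta_n)$. Dominated convergence and Fatou's lemma give
\[
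\varpi\,\mathcal H_n(\eta r_n)=M_n\mu_n^2+o(\delta_n),\qquad
\liminf M_n\ge M,
\]
where
\[
M:=(\nu^2-\ka^2)\int_{\R^N}\mathcal U^2+\frac{\Delta\sK(0)}{pN}\int_{\R^N}|y|^2\mathcal U^p .
\]
If $N\le4$, then $M=+\infty$. If $N\ge5$, evaluating two Beta integrals gives
\[
\int_{\R^N}|y|^2\mathcal U^p=\frac{N^2(N-4)}{4(N-1)}\int_{\R^N}\mathcal U^2,
\]
so $M$ is a positive multiple of $\Lambda_*+\Delta\sK(0)$. By \eqref{eq:sign}, $M>0$ if $\n\sK(0)=0$. If instead $\n\sK(0)\ne0$, then \eqref{eq:grad} gives $r_n\le C\delta_n$, so $r_n\to0$ and $\mu_n^2=o(\delta_n)$. In all cases
\begin{equation}\label{eq:Hpos}
\liminf\delta_n^{-1}\mathcal H_n(\eta r_n)\ge0 .
\end{equation}
Moreover $r_n\to0$ if $N\ge4$. Indeed, $\mathcal H_n(\eta r_n)=O(\delta_n)$ by \eqref{eq:loc} and \eqref{eq:har}. This gives $\mu_n^2=o(\delta_n)$ if $N=4$, and $\mu_n^2=O(\delta_n)$ if $N\ge5$ and $\n\sK(0)=0$.

\emph{Step 4: conclusion.} The functions $\mu_n^{-\nu}r_n^{N-2}u_n(r_nx)$ converge in $C^1_{\rm loc}(B_1\setminus\{0\})$ to some $h\asymp|x|^{2-N}$. The limit solves $-\Delta h=Vh$ with $V$ smooth, and $V=0$ unless $N=3$. Hence $h=A|x|^{2-N}+b$ with $A>0$, where $b$ is H\"older continuous at $0$ and $|x||\n b|\to0$ there. For $N=3$ this follows from $\Delta b=O(|x|^{-1})$ and $L^s$ estimates with $s<3$.

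By \eqref{eq:mass} and the monotonicity of $P_n$ we have $b(0)>0$. Inserting $h$ in the definition of $\mathcal H_n$, we find
\[
\lim_{\eta\to0}\lim_{n\to\infty}\delta_n^{-1}\mathcal H_n(\eta r_n)=-2\nu^2A\,b(0)<0 .
\]
This contradicts \eqref{eq:Hpos}.
\end{proof}

\section{A-priori estimates}

In this section $(p,\ka)$ satisfies \eqref{eq:range} and $\ka_n\to\ka$, with $\ka_n=\ka$ if $p\ka\le2$. The function $k$ is admissible for $(p,\ka)$, and $\|k_n-k\|\to0$. We consider solutions $w_n$ of \eqref{eq:w} with $\ka_n$ and
\[
K_n=1+\e_n(k_n-1),\qquad0<\e_n\le1 .
\]
We assume one of the following:
\begin{itemize}
\item[(A)] $\n k_n(0)=\n\tilde k_n(0)=0$ for all $n$;
\item[(B)] $\e_n=1$ and $\ka_n=\ka<\ka_*$ for all $n$.
\end{itemize}

Proposition \ref{p:sup} applies. To check \eqref{eq:sign}, note that $\Delta_\Cy K_n(y_n)\to0$ if $\e_n\to0$ or if $y_n$ tends to an end of $\Cy$. Otherwise $y_n$ tends to a critical point of $k$, where (K2) holds. Thus $w_n\le C$, and \eqref{eq:har} holds uniformly.

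Fix $\delta>0$ such that $q_n\le\frac34\ka_n^2$ wherever $m_n\le\delta$. Then $m_n$ is strictly convex there, so $\max m_n>\delta$. Let $t_n$ and $t_n'$ be the first and the last point where $m_n=\delta$. Lemma \ref{l:ode} gives $m_n\asymp e^{\ka_n(t-t_n)}$ for $t\le t_n$, and $m_n\asymp e^{-\ka_n(t-t_n')}$ for $t\ge t_n'$. If $t_n$ and $t_n'$ stay bounded, \eqref{eq:bound} follows uniformly from \eqref{eq:m} and \eqref{eq:har}. Otherwise we say that $w_n$ \emph{blows up}. After a reflection we may then assume $t_n\to-\infty$.

Let $K_0=\lim K_n(0)$. By Lemma \ref{l:bubble} there are $T_n=t_n+O(1)$ such that $w_n(T_n+\cdot)\to W$ in $C^1_{\rm loc}$, where $W\in H^1(\Cy)$ is even in $t$, decreasing for $t>0$, and solves $LW=K_0W^{p-1}$. Fix $R>0$ with $\overline W(R)<\delta$. Let $\tau_n$ be the first zero of $m_n'$ after $T_n+R$. If there is none, set $\tau_n=\infty$ and $m_n(\tau_n)=0$. Then $\tau_n-T_n\to\infty$, and Lemma \ref{l:ode} gives
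\begin{equation}\label{eq:one}
w_n\asymp e^{-\ka_n|t-T_n|}\quad\text{for }t\le\tau_n+1 .
\end{equation}

Let $A_n$ be the function of Lemma \ref{l:ode} for $m_n$. Let $A_W>0$ be the limit at $+\infty$ of the same function for $\overline W$. By \eqref{eq:one}, the integral of $q_n$ over $[T_n+R',\tau_n]$ tends to zero as $R'\to\infty$, uniformly in $n$. Hence $e^{-\ka_nT_n}A_n(t)\to A_W$ whenever $t\le\tau_n$ and $t-T_n\to\infty$. It follows that
\begin{align}
m_n(\tau_n)&=(2A_W+o(1))\,e^{-\ka_n(\tau_n-T_n)},\label{eq:mtau}\\
w_n(t,\theta)&=(A_W+o(1))\,e^{-\ka_n(t-T_n)}\quad\text{as }t-T_n\to\infty,\ \tau_n-t\to\infty.\label{eq:tail}
\end{align}
For \eqref{eq:tail} we used Lemma \ref{l:neck}, in which $c_2=0$ by \eqref{eq:one}. Finally, let
\[
\Theta_n=e^{2T_n}\ \text{ if }p\ka>2,\qquad\Theta_n=|T_n|e^{2T_n}\ \text{ if }p\ka=2,\qquad\Theta_n=e^{p\ka T_n}\ \text{ if }p\ka<2 .
\]

\begin{lemma}\label{l:bal}
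If $t_n\to-\infty$, then $\rho(k)<0$, $\tau_n<\infty$, and for some $c_0>0$
\begin{equation}\label{eq:bal}
e^{-2\ka_n(\tau_n-T_n)}=(c_0+o(1))\,\e_n\Theta_n .
\end{equation}
If $\ka<1$, then $\tau_n\to+\infty$. If $\ka=1\le\ka_*$ and $\e_n=1$, then $c_0=\frac{|\rho(k)|}{N(p+2)k(0)}$.
\end{lemma}

\begin{proof}
In case (A) put $k_n^e=k_n$ and $k_n^o=0$. In case (B) let $k_n^e$ and $k_n^o$ be the even and odd parts of $k_n$ under $\theta\mapsto-\theta$. In both cases $|\partial_tk_n^e|\le Ce^{-2|t|}$, and
\begin{equation}\label{eq:tay}
e^{-2t}\partial_tk_n^e\to D^2k(0)[\theta,\theta]\quad\text{as }t\to-\infty,\ n\to\infty .
\end{equation}
Let $I_n^e$ and $I_n^o$ be the integrals of $\partial_tk_n^e\,w_n^p$ and $\partial_tk_n^o\,w_n^p$ over $\{t<\tau_n\}$. Lemmas \ref{l:poho} and \ref{l:neck} give
\begin{equation}\label{eq:P}
-\big(\tfrac{\ka^2}2+o(1)\big)m_n(\tau_n)^2=\frac{\e_n}p(I_n^e+I_n^o).
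\end{equation}

\emph{Step 1: the odd part, in case {\rm(B)}.} Put $\check w_n(t,\theta)=w_n(t,-\theta)$ and $\phi_n=w_n-\check w_n$. Then $L\phi_n=c_n\phi_n+f_n$ and $I_n^o=\int_{\{t<\tau_n\}}g_n\phi_n$, where
\[
c_n=k_n^e\,\frac{w_n^{p-1}-\check w_n^{p-1}}{w_n-\check w_n},\qquad f_n=k_n^o\,(w_n^{p-1}+\check w_n^{p-1}),\qquad g_n=\frac{\partial_tk_n^o}2\,\frac{w_n^p-\check w_n^p}{w_n-\check w_n}.
\]
Here $W=K_0^{-1/(p-2)}U$. So by \eqref{eq:one}, $c_n-(p-1)U(t-T_n)^{p-2}\to0$ uniformly on $\{t\le\tau_n+1\}$. On this set $f_n$ and $g_n$ have $L^2$ norm $O(b_n)$, where
\[
b_n^2=\int_\R e^{-2|t|-2(p-1)\ka|t-T_n|}\,dt .
\]
As $2(p-1)>p$, we have $b_n^2=O(\Theta_n)$ if $p\ka>2$, and $b_n^2=o(\Theta_n)$ if $p\ka\le2$.

Let $\chi_n(t)$ be a cut-off equal to $1$ for $t\le\tau_n$ and to $0$ for $t\ge\tau_n+1$. By Lemma \ref{l:neck}, $\phi_n$ and $\n\phi_n$ are $o(m_n(\tau_n))$ on the strip in between. By Lemma \ref{l:spec}, the operator $\mathcal L_n=L-(p-1)U(t-T_n)^{p-2}$ has a uniformly bounded inverse on odd $L^2$ functions. Therefore
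\[
\chi_n\phi_n=\mathcal L_n^{-1}(\chi_nf_n)+o\big(b_n+m_n(\tau_n)\big)\quad\text{in }L^2(\Cy).
\]
If $p\ka\le2$, this gives $I_n^o=o(\Theta_n+m_n(\tau_n)^2)$. If $p\ka>2$, let $F=e^t(\n k(0)\cdot\theta)W^{p-1}$. Translated by $T_n$ and divided by $e^{T_n}$, the functions $\chi_nf_n$ and $g_n1_{\{t<\tau_n\}}$ converge in $L^2$ to $2F$ and $\frac p2F$. The function $\n k(0)\cdot\theta$ is a spherical harmonic with eigenvalue $N-1$ and mean square $|\n k(0)|^2/N$. By the definition of $\gamma$, we obtain
\begin{equation}\label{eq:odd}
I_n^o=\Theta_n\,\frac{\gamma|\n k(0)|^2}{NK_0}\int_\Cy e^{2t}W^p+o\big(\Theta_n+m_n(\tau_n)^2\big).
\end{equation}

\emph{Step 2: the even part.} By \eqref{eq:one}, $I_n^e=O(\Theta_n)$. So \eqref{eq:mtau}, \eqref{eq:P} and Step 1 give $e^{-2\ka_n\tau_n}\le C\Theta_ne^{-2\ka_nT_n}$. The right side tends to zero if $\ka<1$, and then $\tau_n\to+\infty$. This covers all cases with $p\ka\le2$. We claim that
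\begin{equation}\label{eq:I}
I_n^e+I_n^o=(c+o(1))\Theta_n+o(m_n(\tau_n)^2),\qquad\operatorname{sgn}c=\operatorname{sgn}\rho(k).
\end{equation}

Let $p\ka>2$. By \eqref{eq:one}, \eqref{eq:tay} and dominated convergence,
\[
I_n^e/\Theta_n\to\int_\Cy D^2k(0)[\theta,\theta]\,e^{2t}W^p .
\]
If $\ka>\ka_*$, this limit has the sign of $\Delta k(0)$ by (K1), whatever $W$ is. If $\ka\le\ka_*$, then $W$ is radial. Adding \eqref{eq:odd} in case (B), we find
\begin{equation}\label{eq:c}
c=\frac{\rho(k)}N\int_\Cy e^{2t}W^p .
\end{equation}

Let $p\ka=2$. The region outside $T_n+|T_n|^{1/2}<t<-|T_n|^{1/2}$ contributes $o(\Theta_n)$ to $I_n^e$. Inside it we use \eqref{eq:tail} and \eqref{eq:tay}, and obtain $c=A_W^p\Delta k(0)/N$.

Let $p\ka<2$. The integrand of $I_n^e/\Theta_n$ is dominated by $Ce^{-2|t|-p\ka t}$. So \eqref{eq:tail} gives
\[
c=A_W^p\int_\R\overline k{}'(t)e^{-p\ka t}dt=p\ka A_W^p\int_\R\big(\overline k(t)-k(0)\big)e^{-p\ka t}dt,
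\]
which is a positive multiple of $\rho(k)$. This proves \eqref{eq:I}.

\emph{Step 3: conclusion.} By \eqref{eq:P} and \eqref{eq:I} we must have $c<0$ and $\tau_n<\infty$. With \eqref{eq:mtau} we get \eqref{eq:bal}, where $c_0=|c|/(2p\ka^2A_W^2)$. For $\ka=1\le\ka_*$ we have
\[
W=A_We^t\big(1+e^{(p-2)t}\big)^{-\frac2{p-2}},\qquad A_W^{p-2}=\frac{2p}{K_0},\qquad\int_\Cy e^{2t}W^p=\frac{A_W^p}{p+2}.
\]
Together with \eqref{eq:c}, this gives the stated value of $c_0$.
\end{proof}

\begin{proposition}\label{p:ends}
Suppose that $w_n$ blows up.
\begin{itemize}
\item[(1)] At least one of $\rho(k)$, $\rho(\tilde k)$ is negative.
\item[(2)] If $\ka<2$, both are negative and $\ka\ge1$.
\item[(3)] If $\ka<2$ and $\e_n=1$, then $\ka=1$. If also $\ka_*\ge1$, there are $\ell_n\to+\infty$ with $e^{-2(\ka_n-1)\ell_n}\to Q(k)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $t_n\to-\infty$, and (1) follows from Lemma \ref{l:bal}.

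Let $\ka<2$. After $\tau_n$ the function $m_n$ is convex and increasing until it reaches the value $\delta$, at some $s_n\le t_n'$. Lemma \ref{l:ode}, reflected, gives $m_n(\tau_n)\asymp e^{-\ka_n(s_n-\tau_n)}$. By \eqref{eq:mtau} and \eqref{eq:bal},
\[
e^{-\ka_ns_n}\asymp\e_n\Theta_ne^{-\ka_nT_n}\to0 .
\]
Hence $s_n\to+\infty$ and $t_n'\to+\infty$. The same analysis now applies at the right end. It gives $\rho(\tilde k)<0$ and points $T_n'\to+\infty$, $\tau_n'$ and $s_n'\to-\infty$.

The function $m_n$ is strictly convex on $(T_n+R,s_n)$, and on an interval from $s_n'$ to $T_n'-O(1)$ which contains $\tau_n'$. Both intervals contain $0$, so their union contains only one critical point. Thus $\tau_n=\tau_n'$. For $\ka<1$ this is impossible, because $\tau_n\to+\infty$ and $\tau_n'\to-\infty$. This proves (2).

Now let $\e_n=1$ and $\ell_n=T_n'-T_n$. Since $\ka\ge1$, we have $p\ka>2$. Multiplying \eqref{eq:bal} by its counterpart at the right end gives
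\[
e^{-2\ka_n\ell_n}=(c_0c_0'+o(1))\,e^{-2\ell_n}.
\]
So $\ka=1$. If $\ka_*\ge1$, then $c_0c_0'=Q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Apply Proposition \ref{p:ends} with $\ka_n=\ka$. For compact families take $\e_n=1$, and use (B) if $\ka<\ka_*$ and (A) otherwise. For the last assertion use (A) with $k_n=K$, and parts (1) and (2).
\end{proof}

\section{Non-existence and non-compactness}

In this section the coefficients depend only on $t$, and primes denote derivatives in $t$.

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(a)}]
Fix an integer $M\ge2$ with $2M>(p-2)\ka$, and let
\[
K_R=f(R+t)+f(R-t),\qquad f(s)=(1+e^{2s})^{-M}.
\]
This is a smooth function of $x$, with $\tilde K_R=K_R$ and $D^2K_R(0)=-2Me^{2R}\,\mathrm{Id}$. Since $|f^{(j)}|\le C_jf$, all derivatives of $\log K_R$ are bounded uniformly in $R$.

For $t\le0$ we have $f(R+t)\le K_R\le2f(R+t)$. The formula $|f'(s)|=2Me^{(1-M)s}(2\cosh s)^{-M-1}$ gives $|f'(R-t)|\le e^{2t}|f'(R+t)|$ for $t\le0$. Hence
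\begin{equation}\label{eq:KR}
K_R'<0\ \text{ for }t<0,\qquad -K_R'\ge c\,K_R\min(1,e^{2(R+t)})\ \text{ for }t\le-1 .
\end{equation}
For large $R$ we have $K_R''>0$ on $[-1,1]$. Also $K_R''/K_R\to0$ as $|t|-R\to\infty$. So $K_R$ is admissible, and \eqref{eq:sign} holds as $R\to\infty$.

Suppose there are solutions $w$ for a sequence $R\to\infty$. All constants below are independent of $R$. By Proposition \ref{p:sup}, $K_Rw^{p-2}\le C$. So \eqref{eq:har} holds, $q\asymp K_Rm^{p-2}$, and $m(-R)\le C$. Since $|m'|\le\ka m$,
\begin{equation}\label{eq:qsmall}
q(t)\le Ce^{-(2M-(p-2)\ka)(R+t)}\quad\text{for }-R\le t\le0 .
\end{equation}
By reflection we may assume $m'(0)\le0$. Since $m\to0$ at $-\infty$, $m$ is not convex on all of $(-\infty,0]$. So there is a largest $T<0$ with $q(T)=\frac34\ka^2$. By \eqref{eq:qsmall} we have $T\le-R+C$, whence $K_R\asymp1$ and $m\asymp1$ on $[T-1,T]$.

On $[T,0]$ the function $m$ is convex, hence non-increasing. Lemma \ref{l:ode} gives $m(0)\le Ce^{\ka T}$. By \eqref{eq:KR}, Lemma \ref{l:poho} and \eqref{eq:har},
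\[
c\,e^{2(R+T)}\le\frac1p\int_{\{t<0\}}|K_R'|\,w^p=-H(0)\le Cm(0)^2\le Ce^{2\ka T}.
\]
As $\ka\ge1$ and $T<0$, this gives $e^{2R}\le C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(b), (c)}]
For small $\e>0$ and $0<\eta\le1$ let
\[
K=1-\frac{\e}{1+\eta\cosh^2t}.
\]
It is smooth in $x$, with $D^2K(0)=-8\e\eta^{-1}\mathrm{Id}$. Its only critical points on $\Cy$ are minima, so it is admissible. For $s>0$ let $w$ be the solution of
\[
w''=\ka^2w-\hat K|w|^{p-2}w,\qquad e^{-\ka t}w\to s\ \text{ as }t\to-\infty,
\]
where $\hat K$ equals $K$ for $t\le0$ and is constant for $t\ge0$. If $w'(0)=0$, the even extension of $w|_{t\le0}$ solves \eqref{eq:w} provided it is positive.

Since $\hat K$ is non-increasing, the function $H$ of Lemma \ref{l:poho} is negative and non-increasing. So $w$ is positive, $|w'|\le\ka w$ and $w\le C$. Then $|H|\le C\e$, because $\hat K$ has variation at most $\e$. Consequently every critical value of $w$ is close to $0$ or to $U(0)$, and every critical point is non-degenerate. For $t\ge0$ the solution is periodic. Thus $w$ has maxima $T_1<T_2<\cdots$ tending to $+\infty$, which depend continuously on $(s,\eta)$, and minima $\tau_j\in(T_j,T_{j+1})$.

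For small $\e$, $w(T_j+\cdot)$ is close to $U$ on a large fixed interval. By Lemma \ref{l:ode}, $w\asymp e^{-\ka|t-T_j|}$ on $(\tau_{j-1},\tau_j)$, where $\tau_0=-\infty$. The constants do not depend on $s,\eta,\e,j$. In particular $s\asymp e^{-\ka T_1}$, and
\begin{equation}\label{eq:rec}
e^{-\ka(T_{j+1}-T_j)}\asymp w(\tau_j)^2\asymp|H(\tau_j)|=\frac1p\int_{-\infty}^{\tau_j}|\hat K'|\,w^p .
\end{equation}

Let $\ka>2$. Take $\eta=1$ and fix $\e$. If $T_j\le-1$, the last integral is at least $c\,\e e^{2T_j}$. So $T_{j+1}\le(1-2/\ka)T_j+C_\e$. By induction, each $T_j$ tends to $-\infty$ as $s\to\infty$. For $s=1$ we have $T_j>0$ for all large $j$. Hence for every large $j$ there is an $s$ with $T_j=0$. The corresponding solution has $2j-1$ maxima, so $\int w^p\ge cj$. This proves (b).

Let $\ka=2$. For $\eta=1$ we have $|\hat K'|\le C\e e^{2t}$, and \eqref{eq:rec} gives $e^{-2T_2}\le C\e$. Fix $\e$ so small that this forces $T_2>0$. For fixed $\eta$ we have $|\hat K'|\sim8\e\eta^{-1}e^{2t}$ as $t\to-\infty$, so \eqref{eq:rec} gives $e^{-2T_2}\ge c\,\e/\eta$ for large $s$. Fix $\eta_0$ with $c\,\e/\eta_0>1$. Then for every large $s$ there is an $\eta\in[\eta_0,1]$ with $T_2=0$. The corresponding solutions satisfy $\sup e^{\ka|t|}w\ge s$, which proves (c).
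\end{proof}

\section{Leray--Schauder degree}

Fix $\zeta\in(0,\ka)$, and let $X$ be the space of continuous functions on $\Cy$ with finite norm $\sup e^{\zeta|t|}|w|$. For $\zeta<\zeta'<\min(\ka,(p-1)\zeta)$, the map $w\mapsto L^{-1}(Kw_+^{p-1})$ sends bounded sets of $X$ to functions which, with their gradients, are uniformly $O(e^{-\zeta'|t|})$. It is therefore compact on $X$, and it is of class $C^1$ since $p>2$. Put
\[
F_K(w)=w-L^{-1}(Kw_+^{p-1}).
\]
The non-trivial zeros of $F_K$ are the solutions of \eqref{eq:w}. Under the assumptions of Theorem \ref{t:comp} we define
\[
\deg(K)=\deg\big(F_K,\{R^{-1}<\|w\|_X<R\},0\big)\quad\text{for large }R .
\]
By the commutativity property of the degree, this number does not depend on $\zeta$, and it agrees with the degree used in \cite{FS}. It is constant along deformations of $K$ and $\ka$ on which \eqref{eq:bound} holds uniformly.

\begin{theorem}\label{t:deg}
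Under the assumptions of Theorem \ref{t:comp}, $\deg(K)$ is given by \eqref{eq:table}.
\end{theorem}

\begin{proof}
\emph{Step 1: we may assume $\n K(0)=\n\tilde K(0)=0$.} Let $\chi$ be a radial cut-off equal to one near $0$, and for $0\le s\le1$ let
\[
K_s=K+\chi(x/r)\Big(-s\,\n K(0)\cdot x+\frac{\gamma(2s-s^2)|\n K(0)|^2}{2NK(0)}|x|^2\Big).
\]
This changes none of $K(0)$, $\tilde K(0)$, $\rho(K)$, $\rho(\tilde K)$, and $\n K_1(0)=0$. For small $r$ the perturbation is small in $C^2(\Cy)$, so positivity and (K2) persist. We do the same at infinity. From now on the gradients vanish.

\emph{Step 2: negative signs and $\ka=1$.} By Proposition \ref{p:ends}(3), blow-up with $\ka_n\to1$ requires $Q(K)\ge1$ if $\ka_n\le1$, and $Q(K)\le1$ if $\ka_n\ge1$. So the degree does not change if we slightly decrease $\ka$ when $Q(K)<1$, or slightly increase it when $Q(K)>1$. This reduces the case to the others.

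\emph{Step 3: in the other cases the degree depends on $K$ only through the two signs.} Let $K^0$ and $K^1$ be admissible with the same signs. Consider the polygonal path through
\[
K^0,\qquad1+\e(K^0-1),\qquad1+\e(K^1-1),\qquad K^1 .
\]
The signs and (K1) are preserved along it, because $\rho$ is now linear and vanishes on constants. Condition (K2) is preserved on the first and last segments, and it holds on the middle one if $\e$ is small. So Theorem \ref{t:comp} applies to the whole path.

\emph{Step 4: degree zero.} The functions $2\pm\tanh t$ are admissible and realize the two combinations of opposite signs. By Lemma \ref{l:poho} they admit no solution. For negative signs and $1<\ka<2$, Theorem \ref{t:sharp}(a) provides a coefficient with no solution. In these cases the degree is $0$.

\emph{Step 5: the remaining cases.} Let $\sigma=\pm1$ be the common sign, with $\ka<1$ if $\sigma=-1$. We must show that the degree is $-\sigma$. By Step 3 we may take
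\[
K=K_\e=1+\e\sigma g,\qquad g=\cosh^{-2}t,
\]
with $\e>0$ small. If $\ka\ge\min(1,\ka_*)$, we decrease $\ka$ to a value between $2/p$ and $\min(1,\ka_*)$. Proposition \ref{p:ends} excludes blow-up during this deformation. So we may assume $\ka<\min(1,\ka_*)$.

By Theorem \ref{t:comp}, as $\e\to0$ any sequence of solutions subconverges in $X$ to some $U(\cdot-\mu)$. Lemma \ref{l:poho} gives
\[
0=\int_\R g'(t)U(t-\mu)^p\,dt=\int_0^\infty g'(t)\big(U(t-\mu)^p-U(t+\mu)^p\big)dt,
\]
which forces $\mu=0$. Hence, given a ball $\mathcal B\subset X$ centred at $U$, all solutions lie in $\mathcal B$ when $\e$ is small.

Write $F_\e=F_{K_\e}$ and $Z=U'$, and let
\[
\pi(\phi)=\frac{\int_\Cy\phi\,LZ}{\int_\Cy Z\,LZ},\qquad\Pi\phi=\phi-\pi(\phi)Z,\qquad J(w)=\sigma\int_\Cy g'\,w_+^p .
\]
Suppose $w\in\overline{\mathcal B}$ and $\Pi F_\e(w)=0$. Then $Lw-K_\e w_+^{p-1}=\pi(F_\e(w))\,LZ$. Multiplying by $w_t$ and integrating gives
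\[
\frac\e p\,J(w)=\pi(F_\e(w))\int_\Cy w_t\,LZ .
\]
The last integral equals $-\int_\Cy w\,(LZ)'$. It is close to $\int_\Cy Z\,LZ>0$ if $\mathcal B$ is small. So $J(w)$ is a positive multiple of $\pi(F_\e(w))$. It follows that all maps on the segment joining $F_\e$ to
\[
\Phi_\e(w):=\Pi F_\e(w)+J(w)Z
\]
have the same zeros in $\overline{\mathcal B}$. Therefore $\deg(K_\e)=\deg(\Phi_\e,\mathcal B,0)$.

The map $\Phi_0$ is of class $C^1$ and vanishes at $U$. Its derivative there is triangular for the splitting $X=\R Z\oplus\ker\pi$. On $\R Z$ it is multiplication by $\sigma\int g'(U^p)'$, which has the sign $\sigma$. The other diagonal block is $I-(p-1)L^{-1}U^{p-2}$ on $\ker\pi$. By Lemma \ref{l:spec} this block is invertible, and its only negative eigenvalue is the simple eigenvalue $2-p$. So $U$ is an isolated zero of $\Phi_0$ with index $-\sigma$. Choosing first $\mathcal B$ and then $\e$ small, we obtain $\deg(\Phi_\e,\mathcal B,0)=-\sigma$.
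\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
For admissible $K$ the degree is non-zero in both cases.

It remains to treat (a) for $\ka>\ka_*$ without semidefiniteness. Here $p<2^*$ and $p\ka>2$. By reflection we may assume $K(0)\ge\tilde K(0)$. Let
\[
S(K)=\inf_{w\in H^1(\Cy)\setminus\{0\}}\frac{\int_\Cy|\n w|^2+\ka^2w^2}{\big(\int_\Cy K|w|^p\big)^{2/p}} .
\]
By the concentration-compactness principle \cite{Lions}, this infimum is attained if $S(K)<K(0)^{-2/p}S(1)$. The infimum $S(1)$ is attained by some $W>0$ \cite{CW}, and $W\asymp e^{-\ka|t|}$. As $T\to-\infty$, the average of $\int_\Cy(K-K(0))\,W(t-T,O\theta)^p$ over $O\in O(N)$ equals
\[
\int_\R\big(\overline K(t)-K(0)\big)\overline{W^p}(t-T)\,dt=e^{2T}\Big(\frac{\Delta K(0)}{2N}\int_\Cy e^{2t}W^p+o(1)\Big)>0 .
\]
So the strict inequality holds, and a multiple of a non-negative minimizer solves \eqref{eq:w}.
\end{proof}

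\appendix
\section{}

\begin{lemma}\label{l:ode}
Let $m>0$ solve $m''=(\ka^2-q)m$ on $[t_1,t_2]$, with $m'\le0$ and $0\le q\le\frac34\ka^2$. Put $A=\frac12e^{\ka t}(m-m'/\ka)$. Then
\[
m(t)\le2m(t_1)e^{-\ka(t-t_1)/2},\qquad m\le2Ae^{-\ka t},\qquad0\le A'\le qA/\ka .
\]
Suppose moreover that $m(t_1)\le C_0$, $|m'|\le C_0m$ and $q\le C_0m^{p-2}+q_0$, where $\int_{t_1}^{t_2}|q_0|\le C_0$. Then $m(t)\asymp m(t_1)e^{-\ka(t-t_1)}$, with constants independent of $t_1$ and $t_2$, and locally uniform in $\ka>0$.
\end{lemma}
\begin{proof}
Let $h=\cosh(\ka(t_2-t)/2)$. The function $m'h-mh'$ is non-decreasing, and it is non-positive at $t_2$. So $m/h$ is non-increasing, which gives the first inequality. The second follows from $m'\le0$, and the third from $A'=e^{\ka t}qm/(2\ka)$.

Under the additional assumptions, the first inequality bounds $\int q$. Hence $A\asymp A(t_1)$, while $m\asymp Ae^{-\ka t}$.
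\end{proof}

\begin{lemma}\label{l:bubble}
Assume \eqref{eq:range}. Let $K_0>0$, and let $W$ be a bounded positive solution of $LW=K_0W^{p-1}$ on $\Cy$ with $W\to0$ as $t\to-\infty$. After a translation, $W$ is even in $t$, $W_t<0$ for $t>0$, and $W\in H^1(\Cy)$. If $\ka\le\ka_*$, then $W=K_0^{-1/(p-2)}U$.
\end{lemma}
\begin{proof}
We use moving planes. On $\{t<\tau\}$ let $W^\tau=W(2\tau-t,\theta)-W(t,\theta)$. Where $W^\tau<0$ we have $LW^\tau\ge(p-1)K_0W^{p-2}W^\tau$. Choose $R$ with $(p-1)K_0W^{p-2}<\ka^2$ for $t\le-R$. A negative infimum of $W^\tau$ would be attained, and it cannot be attained in $\{t\le-R\}$. Thus $W^\tau\ge0$ for $\tau\le-R$.

The strong maximum principle and Hopf's lemma, applied on the compact part $\{-R\le t\le\tau\}$, allow us to increase $\tau$ as long as $W^\tau\not\equiv0$. They also give $W_t>0$ on each plane that has been passed.

If the process never stops, $W$ increases to a positive solution $V(\theta)$ as $t\to+\infty$. The function $H$ is constant, and equals $H(-\infty)=0$. But its limit at $+\infty$ is $-(\frac12-\frac1p)K_0\int V^p<0$. So $W$ is symmetric about some plane. It then decays exponentially at both ends by Lemma \ref{l:ode}, and lies in $H^1$.

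Finally, every positive $H^1$ solution of $LW=W^{p-1}$ is a translate of $U$ if $p<2^*$ and $\ka\le\ka_*$ \cite[Corollary 1.3]{DEL}, and if $p=2^*$ and $\ka<\frac{N-2}2$ \cite{CC,T}.
\end{proof}

The last lemma is due to Felli and Schneider \cite{FS1}. We recall the short proof.

\begin{lemma}\label{l:spec}
Let $\ka<\ka_*$. On functions with zero spherical means,
\[
L-(p-1)U^{p-2}\ge N-1-\tfrac14(p^2-4)\ka^2>0 .
\]
The only eigenvalues $\mu\le p-1$ of $L\phi=\mu U^{p-2}\phi$ in $H^1(\Cy)$ are $1$ and $p-1$. They are simple, with eigenfunctions $U$ and $U'$.
\end{lemma}
\begin{proof}
The operator $-\partial_t^2+\ka^2-(p-1)U^{p-2}$ on $\R$ has the positive eigenfunction $U^{p/2}$, with eigenvalue $-\frac14(p^2-4)\ka^2$. This gives the first claim, and shows that eigenfunctions with $\mu\le p-1$ are radial. Since $U$ has no zero and $U'$ has exactly one, Sturm's theorem gives the rest.
\end{proof}

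\begin{thebibliography}{99}
\bibitem{AB} A. Ambrosetti and M. Badiale, \emph{Homoclinics: Poincar\'e--Melnikov type results via a variational approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 233--252.
\bibitem{B} G. Bianchi, \emph{Non-existence and symmetry of solutions to the scalar curvature equation}, Comm. Partial Differential Equations 21 (1996), 229--234.
\bibitem{BE} G. Bianchi and H. Egnell, \emph{An ODE approach to the equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ in $\R^n$}, Math. Z. 210 (1992), 137--166.
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{CW} F. Catrina and Z.-Q. Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.
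\bibitem{CM} H. Cheikh Ali and S. Mazumdar, \emph{Compactness for the Hardy--Sobolev equation on manifolds}, arXiv:2509.05255.
\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Blowing up with infinite energy of conformal metrics on $S^n$}, Comm. Partial Differential Equations 24 (1999), 785--799.
\bibitem{CC} K. S. Chou and C. W. Chu, \emph{On the best constant for a weighted Sobolev--Hardy inequality}, J. London Math. Soc. 48 (1993), 137--151.
\bibitem{DEL} J. Dolbeault, M. J. Esteban and M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440; arXiv:1506.03664.
\bibitem{D} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004), 1143--1191.
\bibitem{FS1} V. Felli and M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations 191 (2003), 121--142.
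\bibitem{FS} V. Felli and M. Schneider, \emph{Compactness and existence results for degenerate critical elliptic equations}, arXiv:math/0306363.
\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{Li1} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, I}, J. Differential Equations 120 (1995), 319--410.
\bibitem{Li2} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, II}, Comm. Pure Appl. Math. 49 (1996), 541--597.
\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, \emph{The axisymmetric $\sigma_k$-Nirenberg problem}, J. Funct. Anal. 281 (2021).
\bibitem{LZ} Y. Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999), 1--50.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.
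\bibitem{MW} M. Musso and J. Wei, \emph{Nonradial solutions to critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, Int. Math. Res. Not. (2012).
\bibitem{S} D. Smets, \emph{Nonlinear Schr\"odinger equations with Hardy potential and critical nonlinearities}, Trans. Amer. Math. Soc. 357 (2005), 2909--2938.
\bibitem{T} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.
\end{thebibliography}

\end{document}
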